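\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gd}{g^\dagger}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title{Minimax rates for nonparametric instrumental regression
with non-convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a consumer demand function when prices and income
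are endogenous, instruments are available, and the non-convex integrability
conditions of demand theory are imposed. Grasmair, Scherzer and Vanhems derived
rates for this problem from a projected source condition and a smallness
condition. We show that smallness is needed only on the null space of the
operator, and that there it cannot be dropped. We then determine the minimax
rate in the $H^1$-norm, without logarithmic factors, for every number of goods,
every order of differentiability of the density, and all H\"older source
conditions up to the projected one. The rate has three regimes, two of which
arise only because the operator is unknown. For two goods and a twice
differentiable density, the squared error is of order $n^{-4/9}$; the earlier
bound was $n^{-1/5}$.
\end{abstract}

\section{Motivation}

Suppose that we observe $n$ independent copies of a triple $(Y,X,W)$ with
\[
Y=g(X)+\varepsilon,\qquad \E(\varepsilon|W)=0 .
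\]
Here $Y\in\R^k$, $k\ge2$, lists the quantities of $k$ goods that a consumer
buys, and $X$ takes values $x=(p,z)\in\R^{k+1}$ consisting of the prices and the
income. The error may be correlated with $X$, which is why an instrument
$W\in\R^{k+1}$ is needed. Conditioning on $W$ gives the ill-posed equation
\begin{equation}\label{eq:T}
Tg=h,\qquad Tg(w):=\E(g(X)|W=w),\quad h(w):=\E(Y|W=w),
\end{equation}
in which both $T$ and $h$ are unknown (see \cite{DFFR,HH}).

Utility maximization restricts $g$ further (see \cite{Var}, and \cite{BHP} for an
empirical use). The demand is non-negative and $0$-homogeneous, it satisfies the
budget constraint $p\cdot g(p,z)=z$, and its Slutsky matrix
\[
S_g:=\nabla_pg+\partial_zg\,g^T
\]
is symmetric and negative semi-definite. Since $S_g$ is quadratic in $g$, these
conditions define a non-convex set.

Grasmair, Scherzer and Vanhems \cite{GSV} solve \eqref{eq:T} on this set by
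Tikhonov regularization with a Sobolev penalty. They assume a projected source
condition and require the proximal normal occurring in it to be small. For a
density with $l$ derivatives they bound the squared error in the penalty norm by
\begin{equation}\label{eq:old}
O_P\bigl(n^{-\rho/(2(k+\rho+1))}\bigr),\qquad \rho=\min\{l,k+1\}\ge2 .
\end{equation}
This is never better than $n^{-1/4}$. We remove the smallness condition whenever
$T$ is injective, and we replace \eqref{eq:old} by the optimal rate. Under a
source condition of order $\nu\in(0,1]$, where $\nu=1$ is the case of \cite{GSV},
the minimax squared $H^1$-error is of exact order $n^{-2\nu/\Gamma}$. Here
$\Gamma=\max\{\Gamma_1,\Gamma_2,\Gamma_3\}$ and
\begin{equation}\label{eq:Gamma}
\Gamma_1=2+2\nu+\frac{2k}{2l+k+2},\qquad
\Gamma_2=2+\nu+\frac{k+1}{2l},\qquad
\Gamma_3=2+\frac{2k-3}{2l+2}.
\end{equation}
For $\nu=1$ we have $\Gamma<4+2(k+1)/l$, whereas \eqref{eq:old} corresponds to the
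value $4+4(k+1)/\rho$. The exponent in \eqref{eq:old} is thus improved for all $k$
and $l$, and the new rate approaches $n^{-1/2}$ as $l\to\infty$. All three regimes
occur: for $\nu=1$, $l=2$ and $k=2,10,30$, the maximum is $\Gamma_1$, $\Gamma_2$,
$\Gamma_3$, respectively.

Minimax rates for unconstrained instrumental regression are known under
eigenvalue or link conditions \cite{HH,CR,MLCG}; see \cite{BvB} for recent upper
bounds under general link conditions. These optimality results assume enough
smoothness, or enough first stage data, for the estimation of $T$ not to affect
the rate. Upper bounds that rely on source conditions instead are given in
\cite{DFHJM} and, for general function classes, in \cite{BKMNSU,TS}. For a source
condition of order one, formulated in $L^2$, the bound of \cite{BKMNSU} on the
squared $L^2$-error is the critical radius of a class of test functions. For a
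ball in $C^l$ this is at best $n^{-l/(2l+k+1)}$. To our knowledge, the exponents
$\Gamma_2$ and $\Gamma_3$ are new also in the absence of constraints.

Our estimator draws on several known ideas. Products of independent first stage
estimates remove a bias, as in split sample and jackknife estimation
\cite{AK,BKL}. Thresholding of a noisy operator appears in \cite{HR}, and the fact
that the right singular vectors of a tall matrix can be estimated when the left
ones cannot is due to \cite{CZ}. One of our lower bounds adapts the comparison of
mixtures in \cite{RTLV}.

Section~\ref{se:inv} sets up the regularized problem, and Section~\ref{se:det}
deals with the smallness condition. In Section~\ref{se:stoch} we construct the
estimator and bound its risk. Section~\ref{se:lower} contains the matching lower
bound.

\section{Constrained Inversion of $T$}\label{se:inv}

Let $\Omega$ be a bounded Lipschitz domain whose closure lies in
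$(0,\infty)^{k+1}$, equipped with normalized Lebesgue measure. Norms and inner
products without subscript are those of $L^2$, and for operators $\norm\cdot$ is
the operator norm. We call a function on $\Omega$ \emph{homogeneous} if it depends
only on $q=p/z$. The constraint set is
\[
\X:=\bigl\{g\in H^1(\Omega;\R^k): g\ge0\text{ is homogeneous},\
p\cdot g=z,\ S_g=S_g^T\le0\text{ a.e.}\bigr\}.
\]
It is bounded in $L^\infty$, because $0\le g_c\le z/p_c$ for each component $c$.
For $\mu\ge0$ and an a priori guess $g^*\in H^1(\Omega;\R^k)$ we put
\[
\inner uv_\mu:=\mu\inner uv+\inner{\nabla u}{\nabla v},\qquad
\RR(g):=\norm{g-g^*}_\mu^2 .
\]
The penalty in \cite{GSV} is the one with $g^*=0$.

In this section and the next, $T$ is any bounded linear operator from
$L^2(\Omega;\R^k)$ into a Hilbert space. Given $T^\delta$ and $h^\gamma$ with
$\norm{T^\delta-T}\le\delta$ and $\norm{h^\gamma-h}\le\gamma$, we denote by
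$g_\alpha^{\delta,\gamma}$ a minimizer of
\[
\norm{T^\delta g-h^\gamma}^2+\alpha\RR(g),\qquad g\in\X .
\]
It exists because $\X$ is bounded in $L^2$ and weakly sequentially closed in $H^1$
\cite[Lemma~2.1]{GSV}. We express source conditions as variational inequalities,
following \cite{HKPS,FH}.

\begin{definition}
Let $0<\nu\le1$ and $M\ge1$. A solution $\gd\in\X$ of $Tg=h$ satisfies the
\emph{source condition of order $\nu$} with constant $M$ if
\begin{equation}\label{eq:VI}
M^{-1}\norm{g-\gd}_{H^1}^2\le\RR(g)-\RR(\gd)+M\norm{T(g-\gd)}^{2\nu/(1+\nu)}
\quad\text{for all }g\in\X .
\end{equation}
\end{definition}

Such a $\gd$ is the unique solution in $\X$ with minimal $\RR$. The following
consequence of \eqref{eq:VI} is standard.

\begin{lemma}\label{le:det}
Assume \eqref{eq:VI}, and let $0<\alpha\le1$. For each $\kappa>0$ there is $C$,
depending only on $\kappa$, $\nu$, $M$, such that all $g=\gd+u\in\X$ satisfy
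\begin{equation}\label{eq:young}
\alpha M^{-1}\norm u_{H^1}^2\le
\alpha\bigl(\RR(g)-\RR(\gd)\bigr)+\kappa\norm{Tu}^2+C\alpha^{1+\nu}.
\end{equation}
Moreover,
$\norm{g_\alpha^{\delta,\gamma}-\gd}_{H^1}^2
=O\bigl((\delta+\gamma)^2/\alpha+\alpha^\nu\bigr)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:VI} by $\alpha$ and apply Young's inequality with the exponents
$(1+\nu)/\nu$ and $1+\nu$. This gives \eqref{eq:young}. As $\X$ is bounded,
$\norm{T^\delta g-h^\gamma-T(g-\gd)}\le C(\delta+\gamma)$ on $\X$. Comparing the
minimizer $g=g_\alpha^{\delta,\gamma}$ with $\gd$ therefore yields
$\frac12\norm{Tu}^2+\alpha(\RR(g)-\RR(\gd))\le C(\delta+\gamma)^2$. Now use
\eqref{eq:young} with $\kappa=1/2$.
\end{proof}

\section{Convergence Rates}\label{se:det}

Let $\mathcal V$ be the closed subspace of homogeneous $u\in H^1(\Omega;\R^k)$
with $p\cdot u=0$. It contains $\X-\X$. We say that $\gd\in\X$ satisfies the
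\emph{projected source condition} if there are $\omega$, $\zeta$ and $\tau\ge0$
with
\begin{equation}\label{eq:PSC}
\begin{aligned}
2\inner{\gd-g^*}u_\mu&=\inner\omega{Tu}-\inner\zeta u
&&\text{for all }u\in\mathcal V,\\
\inner\zeta{g-\gd}&\le\tau\norm{g-\gd}^2&&\text{for all }g\in\X .
\end{aligned}
\end{equation}
The second line says that $\zeta$ is a proximal normal to $\X$ at $\gd$. The
compactness argument in the next proof is that of Ehrling's lemma.

\begin{theorem}\label{th:small}
Let $\gd\in\X$ solve $Tg=h$ and satisfy \eqref{eq:PSC}. Assume that
\begin{equation}\label{eq:ker}
\tau\norm u^2<\norm u_\mu^2\qquad\text{for all }u\in\mathcal V\setminus\{0\}
\text{ with }Tu=0 .
\end{equation}
Then \eqref{eq:VI} holds with $\nu=1$ and some $M$. In particular,
$\norm{g_\alpha^{\delta,\gamma}-\gd}_{H^1}^2=O(\delta+\gamma)$ for
$\alpha\asymp\delta+\gamma$. If $T$ is injective on $\mathcal V$, no restriction on
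$\tau$ is needed.
\end{theorem}

\begin{proof}
We claim that, for some $m\in\mathbb N$,
\begin{equation}\label{eq:coer}
m^{-1}\norm u_{H^1}^2\le\norm u_\mu^2-\tau\norm u^2+m\norm{Tu}^2
\qquad\text{on }\mathcal V .
\end{equation}
Otherwise there are $u_m\in\mathcal V$ with $\norm{u_m}_{H^1}=1$ for which the
right hand side is below $1/m$. A subsequence converges weakly in $H^1$ and
strongly in $L^2$ to some $u\in\mathcal V$. Then $Tu=0$ and
$\norm u_\mu^2\le\tau\norm u^2$, so $u=0$ by \eqref{eq:ker}. Along this subsequence
$\norm{u_m}\to0$ and $\norm{u_m}_\mu\to1$, which is a contradiction.

For $g=\gd+u\in\X$, we obtain from \eqref{eq:PSC} and \eqref{eq:coer} that
\[
\RR(g)-\RR(\gd)=\norm u_\mu^2+\inner\omega{Tu}-\inner\zeta u
\ge m^{-1}\norm u_{H^1}^2-\bigl(\norm\omega+m\norm{Tu}\bigr)\norm{Tu}.
\]
The bracket is bounded, because $\X$ is bounded in $L^2$.
\end{proof}

\begin{rem}\label{re:GSV}
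In \cite[Theorem~3.4]{GSV} it is assumed that the normal derivative of $\gd$
vanishes on $\partial\Omega$ and that $2(\mu\gd-\Delta\gd)=T^*\omega-\zeta$; we
write $\zeta$ with the sign that is used in the proof there. By Green's formula
this implies \eqref{eq:PSC} with $g^*=0$. The smallness condition there is
$\tau<\mu$ if $\mu>0$. If $\mu=0$, it implies
$\tau\norm u^2<\norm{\nabla u}^2+\norm{Tu}^2$ for all $u\ne0$. In both cases
\eqref{eq:ker} follows.

The weak form \eqref{eq:PSC} has a further advantage. The budget constraint gives
$p\cdot\partial_z\gd=1$, so on a product of a price set and an income interval the
Neumann condition cannot hold. Section~\ref{se:lower} provides many examples in
which \eqref{eq:PSC} does hold on such a domain.
\end{rem}

On the null space some condition is indispensable, even when the constraints
identify the solution.

\begin{proposition}\label{pr:counter}
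Let $k=2$, $\mu>0$ and $N\in\mathbb N$, and let $\Omega$ be a box. There are $T$,
$g^*$ and $\gd$ such that $\gd$ is the only solution of $Tg=T\gd$ in $\X$ and
\eqref{eq:PSC} holds, but for all small $\gamma$ there are data $h^\gamma$ with
\[
\norm{g_\alpha^{0,\gamma}-\gd}^2\ge c\,\gamma^{2/(N+1)}
\qquad\text{for every }\alpha>0 .
\]
\end{proposition}

\begin{proof}
Use the coordinates $(\xi,y)=(p_1,z)/(p_1+p_2)$. The homogeneous functions
satisfying the budget constraint are
\[
g=y\,(1,1)+\eta(\xi,y)\,(1-\xi,-\xi),\qquad \eta=g_1-g_2 .
\]
For them $S_gp=0$ and $p^TS_g=0$, and the upper left entry of $S_g$ is
$(1-\xi)^2(\eta_\xi+\eta\eta_y)/(p_1+p_2)$. The Slutsky condition therefore reads
$\eta_\xi+\eta\eta_y\le0$.

Let $\gd$ correspond to $\eta=0$, and fix an interior point $(\xi_0,y_0)$. For
$\eta=(y-y_0)\varphi(\xi)$ the Slutsky condition becomes
$(y-y_0)(\varphi'+\varphi^2)\le0$, which forces $\varphi'+\varphi^2=0$ near $\xi_0$.
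The only polynomial solution is $\varphi=0$. Let $T$ be any bounded operator with
null space
\[
\bigl\{(y-y_0)\varphi(\xi)(1-\xi,-\xi):
\varphi\text{ a polynomial of degree}<N\bigr\}.
\]
Then $\gd$ is the only solution in $\X$. On the other hand,
$\varphi_t=t/(1+t\xi)$ defines $g_t\in\X$ for small $t>0$, and expanding in $t$
gives $\norm{T(g_t-\gd)}\le Ct^{N+1}$.

Take a smooth $\Lambda\ge0$, $\Lambda\not\equiv0$, with compact support in the part
$y<y_0$ of the coordinate domain. Choose $\zeta\in L^2$ such that
$\inner\zeta u=-\int\Lambda_\xi(u_1-u_2)\,d\xi\,dy$ for homogeneous $u$. For
$g\in\X$,
\[
\inner\zeta{g-\gd}=\int\Lambda\eta_\xi\le-\int\Lambda\eta\eta_y
=\frac12\int\Lambda_y\eta^2\le\tau\norm{g-\gd}^2
\]
with some $\tau>0$. Moreover $\inner\zeta{g_t-\gd}=\int\Lambda(y_0-y)\varphi_t^2$.
After multiplying $\Lambda$ by a large constant, this is at least
$\norm{g_t-\gd}_\mu^2+t^2$ for all small $t$.

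Define $g^*$ by $2\inner{\gd-g^*}u_\mu=-\inner\zeta u$ for $u\in H^1$. Then
\eqref{eq:PSC} holds with $\omega=0$, and $\RR(g_t)\le\RR(\gd)-t^2$. Take
$h^\gamma=Tg_t$ with $\gamma=Ct^{N+1}$. Any minimizer $g$ has $\RR(g)\le\RR(g_t)$,
and hence $\tau\norm{g-\gd}^2\ge\RR(\gd)-\RR(g)\ge t^2$.
\end{proof}

\section{Extension to the stochastic setting}\label{se:stoch}

From now on $\Omega$ is a box, $T$ is the operator in \eqref{eq:T}, and $W$ takes
values in $(0,1)^d$ with $d:=k+1$. We also put $b:=l+1+k/2$, so that
$\Gamma_1=2+2\nu+k/b$.

\begin{assumption}\label{as:P}
For an integer $l\ge1$, $\nu\in(0,1]$ and $M\ge1$, the law of $(Y,X,W)$ has the
following properties.
\begin{enumerate}
\item The pair $(X,W)$ has a density $f_{XW}$ whose derivatives of order
$0,\dots,l$ are continuous and bounded by $M$. The density $f_W$ of $W$ is at
least $1/M$.
\item Equation \eqref{eq:T} has a solution $\gd\in\X$ satisfying \eqref{eq:VI}.
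\item $\E(|Y-\gd(X)|^2\,|\,W)\le M$.
\end{enumerate}
The class of these laws is denoted by $\mathcal P$.
\end{assumption}

\begin{theorem}\label{th:upper}
For every $k\ge2$, $\mu\ge0$, $g^*$, $l$, $\nu$ and $M$ there is an estimator
$\hat g\in\X$ with
\[
\sup_{\mathcal P}\ \E\norm{\hat g-\gd}_{H^1}^2\le Cn^{-2\nu/\Gamma},
\]
where $\Gamma$ is the largest of the numbers \eqref{eq:Gamma}.
\end{theorem}

By Theorem~\ref{th:small}, the case $\nu=1$ covers the projected source condition
with \eqref{eq:ker} in place of smallness.

Below, $C$ and $c$ denote positive constants depending only on $\Omega$ and the
parameters in the theorem, and $n$ is assumed to be large. It is convenient to
replace $T$ by
\[
Au(w):=\int_\Omega f_{XW}(x,w)u(x)\,dx=f_W(w)\,Tu(w).
\]
We regard $A$ as an operator on scalar homogeneous functions, and apply all
operators componentwise to vector valued ones. Let $H$ be the space of scalar
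homogeneous $H^1$-functions.

We begin with a multiscale decomposition. The set $D=\{p/z:(p,z)\in\Omega\}$ is a
convex polytope. For $q\in D$, the point $(zq,z)$ lies in $\Omega$ if and only if
$z_-(q)<z<z_+(q)$, where $1/z_\pm$ are piecewise affine. We triangulate $D$ so that
both are affine on each simplex. The $L^2(\Omega)$-norm of a homogeneous function
is its norm in $L^2(D,\varrho\,dq)$, where
\[
\varrho(q)=|\Omega|^{-1}\int_{z_-}^{z_+}z^k\,dz\asymp
\varrho_0(q):=\frac1{z_-(q)}-\frac1{z_+(q)} .
\]
Repeated Freudenthal subdivision gives nested triangulations whose simplices on
level $j$ have volume $\asymp2^{-kj}$ and diameter $\asymp2^{-j}$. Let $P_{\le j}$
be the orthogonal projection in $L^2(D,\varrho\,dq)$ onto the functions that are
polynomials of degree less than $l$ on each such simplex. Define $Q_{\le i}$ in the
same way for the dyadic cubes of side $2^{-i}$ in $(0,1)^d$. With
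$P_{\le-1}=0$ and $Q_{\le-1}=0$, put
\[
P_j=P_{\le j}-P_{\le j-1},\qquad Q_i=Q_{\le i}-Q_{\le i-1},\qquad
A_{ij}=Q_iAP_j .
\]
The ranks of $P_{\le j}$ and $Q_{\le i}$ are $O(2^{kj})$ and $O(2^{di})$.

\begin{lemma}\label{le:multi}
The following estimates hold.
\begin{enumerate}
\item $\norm{u-P_{\le j}u}+\norm{P_ju}\le C2^{-j}\norm u_{H^1}$ for $u\in H$.
\item $\norm{A(I-P_{\le j})}_\HS\le C2^{-lj}$ and
$\norm{A_{ij}}_\HS\le C2^{-l\max\{i,j\}}$.
\item $\norm{P_ju}_\infty\le C2^{dj/2}\norm u$ and
$\norm{Q_i\psi}_\infty\le C2^{di/2}\norm\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a simplex on level $j$. The set
$\{(q,t):q\in\Sigma,\ 0<t<2^{-j}\varrho_0(q)\}$ is convex and has diameter
$O(2^{-j})$. The Poincar\'e constant of a convex set is at most its diameter
\cite{Beb}. Applied to functions independent of $t$, this gives the Poincar\'e
inequality on $\Sigma$ with weight $\varrho_0$ and constant $C2^{-j}$. Summation
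over $\Sigma$ proves 1.

The kernel of $A$ with respect to $\varrho\,dq$ is
\[
\int_0^1f_{XW}(z_tq,z_t,w)\,z_t^k\,dt\Big/\int_0^1z_t^k\,dt,
\qquad z_t=(1-t)z_-(q)+tz_+(q).
\]
Its derivatives up to order $l$ are bounded on each initial simplex. Taylor
approximation in $q$, or in $w$, proves 2.

Finally, $\Sigma$ contains a ball of radius $c2^{-j}$. Since $\varrho_0$ is affine
and positive inside each initial simplex, $\max_\Sigma\varrho_0\ge c2^{-j}$. By
affine invariance and compactness, polynomials $\pi$ of degree less than $l$
satisfy
\[
\int_\Sigma\pi^2\varrho_0\ge c|\Sigma|\max_\Sigma\varrho_0\,\max_\Sigma\pi^2
\ge c2^{-dj}\max_\Sigma\pi^2 .
\]
This and the unweighted estimate on cubes prove 3.
\end{proof}

We now define the estimator. With a large constant $K$, to be chosen later, let
\[
s=(K/n)^{1/\Gamma},\qquad\alpha=Ks^2,\qquad L=\log_2(1/s).
\]
Until $K$ is fixed, the constants $C$ and $c$ do not depend on it. Let
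$\mathbf v_1=(L/l,0)$ and $\mathbf v_2=(L,L)/(l+1)$, and for $i,j\ge0$ put
\[
\vartheta_{ij}=\Bigl(1+\min_{a=1,2}|(i,j)-\mathbf v_a|\Bigr)^{-3},\qquad
t_{ij}=2^js\,\vartheta_{ij}.
\]
Note that $\sum_{i,j}\vartheta_{ij}\le C$. We call $(i,j)$ \emph{active} if
$t_{ij}\le2^{-l\max\{i,j\}}$.

Split off four subsamples $I_1,\dots,I_4$ of size $\lfloor n/8\rfloor$. From the
remaining data form disjoint batches $J_m$ of size $2^m$ for
$1\le m\le m_0:=\lfloor\log_2n\rfloor-2$. The subsample $I_a$ gives the unbiased
estimate $A^{(a)}_{ij}$ of $A_{ij}$ defined by
\[
\inner{A^{(a)}_{ij}u}\psi=\frac1{|I_a|}\sum_{\iota\in I_a}
(P_ju)(X_\iota)\,(Q_i\psi)(W_\iota).
\]
For active $(i,j)$, let $G_{ij}$ be the symmetric part of
$(A^{(1)}_{ij})^*A^{(2)}_{ij}$, and let $\Pi_{ij}$ be its spectral projection for
the eigenvalues $\ge t_{ij}^2$. Summing over the active pairs, set
\[
\hat B=\sum A^{(3)}_{ij}\Pi_{ij},\qquad
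\hat B'=\sum A^{(4)}_{ij}\Pi_{ij},\qquad
\hat G(u,v)=\tfrac12\bigl(\inner{\hat Bu}{\hat B'v}+\inner{\hat B'u}{\hat Bv}\bigr).
\]

Fix a sequence that is $H^1$-dense in $\X$, and start from its first element
$g_0$. For $m=1,\dots,m_0$, let $g_m$ be the first element of the sequence that
minimizes
\begin{equation}\label{eq:step}
\hat G(g-g_{m-1},g-g_{m-1})
-\frac2{2^m}\sum_{\iota\in J_m}\bigl(Y_\iota-g_{m-1}(X_\iota)\bigr)\cdot
\hat B(g-g_{m-1})(W_\iota)+\alpha\RR(g)
\end{equation}
over $\X$ up to an error $\alpha^2$. The functional is continuous and bounded below
on $\X$, so $g_m$ is well defined and measurable. Its first two terms estimate
$\norm{A(g-\gd)}^2$ up to a constant.

Inserting $g=g_0$ in \eqref{eq:VI} shows that $\norm{\gd-g_0}_{H^1}\le M_1$ for a
constant $M_1$. We put $\hat g=g_{m_0}$ if $\norm{g_{m_0}-g_0}_{H^1}\le2M_1$, and
$\hat g=g_0$ otherwise. Then
\begin{equation}\label{eq:trunc}
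\norm{\hat g-\gd}_{H^1}\le\min\{3M_1,\norm{g_{m_0}-\gd}_{H^1}\}.
\end{equation}

The definition of $\Gamma$ enters the analysis through the next lemma. We write
\[
r_j=2^{kj}+\log^4n,\qquad
r_{ij}=\min\bigl\{2^{kj},\,4^{-l\max\{i,j\}}t_{ij}^{-2}\bigr\},\qquad
\lambda_{ij}=\frac{2^{d(i+j)/2}\log^2n}n .
\]

\begin{lemma}\label{le:count}
Active pairs satisfy $i,j\le C\log n$ and
\begin{gather}
\sqrt{r_j(r_j+2^{di})}\le Cn\,t_{ij}^2/K,\qquad
\lambda_{ij}\le s^{1/5}t_{ij},\label{eq:c1}\\
1\le r_{ij}\le Cns^{2+2\nu}\log^6n,\qquad
\sum_{\rm active}2^{di}4^{-j}r_{ij}\le Cn^2s^{4+2\nu}.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mathbf x=(i,j)$ and $e(\mathbf x)=j+l\max\{i,j\}$. A pair is active if and
only if $e(\mathbf x)\le L+\log_2(1/\vartheta_{ij})$. Active pairs therefore have
$|\mathbf x|\le CL$ and $\vartheta_{ij}^{-1}\le CL^3$. They lie within distance
$C\log_2(1/\vartheta_{ij})$ of the polygon $\{\mathbf x\ge0:e(\mathbf x)\le L\}$,
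whose vertices are $0$, $\mathbf v_1$, $\mathbf v_2$ and $(0,L/(l+1))$. Consider
the Lipschitz functions
\[
F_1=\max\{kj,(kj+di)/2\}-2j,\qquad
F_2=di-2j+\min\{kj,2(L-e(\mathbf x))\}.
\]

The function $F_1$ is convex. At the four vertices, $F_1/L$ has the values
\[
0,\qquad\frac d{2l},\qquad\frac{k-3/2}{l+1},\qquad\frac{k-2}{l+1}.
\]
The third is $\Gamma_3-2\le\Gamma-2$, and the others are strictly less than
$\Gamma-2$. By convexity, $F_1+c|\mathbf x-\mathbf v_2|\le(\Gamma-2)L$ on the
polygon. Since $\vartheta_{ij}^{-1}\le(1+|\mathbf x-\mathbf v_2|)^3$, active pairs
satisfy
\[
\frac{\sqrt{2^{kj}(2^{kj}+2^{di})}}{t_{ij}^2}
\le\frac{\sqrt2\;2^{F_1}}{s^2\vartheta_{ij}^2}
\le Cs^{-\Gamma}\,2^{-c|\mathbf x-\mathbf v_2|}(1+|\mathbf x-\mathbf v_2|)^C .
\]
If $2^{kj}<\log^4n$, then $|\mathbf x-\mathbf v_2|\ge cL$, and the exponential
factor absorbs the loss from replacing $2^{kj}$ by $r_j$. As $s^{-\Gamma}=n/K$, the
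first part of \eqref{eq:c1} follows. It gives
$\lambda_{ij}\le C2^{j/2}t_{ij}^2\log^2n$. From $t_{ij}\le2^{-j}$ and
$t_{ij}\le2^js$ we get $2^{j/2}t_{ij}\le t_{ij}^{1/2}\le s^{1/4}$, which proves the
second part.

Next, $r_{ij}\ge1$ by the definition of active pairs, and
\[
\vartheta_{ij}^2r_{ij}\le\min\{2^{kj},4^{-(l+1)j}s^{-2}\}\le s^{-k/b}
\le ns^{2+2\nu}.
\]
The diagonal and the curve $kj=2(L-e(\mathbf x))$ cut the polygon into convex
pieces on which $F_2$ is affine. The new vertices are $(L,L)/b$ and $(0,L/b)$. At
the four old and the two new vertices, $F_2/L$ has the values
\[
0,\quad\frac dl,\quad\frac{k-1}{l+1},\quad-\frac2{l+1},\quad
\frac{2k-1}b,\quad\frac{k-2}b .
\]
Because $2\Gamma-4-2\nu\ge\max\{d/l,\,2\nu+2k/b\}$, none of them exceeds
$2\Gamma-4-2\nu$, and equality is possible only at $\mathbf v_1$. As before,
\[
2^{di}4^{-j}r_{ij}\le2^{F_2}\vartheta_{ij}^{-2}
\le Cs^{4+2\nu-2\Gamma}\,2^{-c|\mathbf x-\mathbf v_1|}
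(1+|\mathbf x-\mathbf v_1|)^C,
\]
and summation completes the proof.
\end{proof}

To avoid logarithmic losses we use a sharp matrix concentration inequality. Let
$Z$ be a sum of independent centred self-adjoint $N\times N$ random matrices of
norm at most $R$. Let $\sigma^2=\norm{\E Z^2}$, and let $v^2$ be the norm of the
covariance matrix of the entries of $Z$. By the edge universality theorem in
\cite[Section~2.2.1]{BvH} and the Gaussian bound \cite[Corollary~2.2]{BBvH},
\[
\norm Z\le2\sigma+C\bigl(\sqrt{\sigma v}\log^{3/4}N+v\sqrt t
+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\bigr)
\]
with probability at least $1-Ne^{-t}$. By self-adjoint dilation this extends to
rectangular matrices, with $\sigma^2=\max\{\norm{\E ZZ^*},\norm{\E Z^*Z}\}$. For
dimensions at most $Cn^2$, Young's inequality then shows that
\begin{equation}\label{eq:BvH}
\norm Z\le C\bigl(\sigma+(v+R)\log^2n\bigr)
\quad\text{with probability at least }1-n^{-6}.
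\end{equation}
We apply this to the errors $E^{(a)}_{ij}=A^{(a)}_{ij}-A_{ij}$.

\begin{lemma}\label{le:matrix}
Let $(i,j)$ and $(i,j')$ be active, let $a\ne a'$, and let $r\ge\log^4n$. Let
$\Pi\le P_j$ and $\Pi'\le P_{j'}$ be fixed orthogonal projections of rank at most
$Cr$, and let $U$ be a fixed operator from a Hilbert space into the range of $Q_i$.
With probability at least $1-Cn^{-4}$,
\begin{align}
\norm{U^*E^{(a)}_{ij}\Pi}&\le
C\norm U\bigl(\sqrt{r/n}+\lambda_{ij}\bigr)+C\norm U_\HS/\sqrt n,\label{eq:m1}\\
\norm{(E^{(a')}_{ij'}\Pi')^*E^{(a)}_{ij}\Pi}&\le
C\sqrt{r2^{di}}/n+C\bigl(\sqrt{r/n}+\lambda_{ij}\bigr)
\bigl(\sqrt{r/n}+\lambda_{ij'}\bigr).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:c1}, the ranges of $P_j$, $P_{j'}$ and $Q_i$ have dimension at most
$Cn^2$. Let $\phi(x)$ and $\psi(w)$ represent point evaluation on the ranges of
$\Pi$ and $Q_i$. Lemma~\ref{le:multi} gives $\norm{\phi(x)}\le C2^{dj/2}$ and
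$\norm{\psi(w)}\le C2^{di/2}$. The operator $U^*E^{(a)}_{ij}\Pi$ is the centred
empirical mean of $U^*\psi(W)\otimes\phi(X)$. As $f_{XW}\le M$, second moments are
bounded by $M$ times their values for the uniform distribution. Hence
\[
\sigma^2\le\frac Cn\bigl(r\norm U^2+\norm U_\HS^2\bigr),\qquad
v^2\le\frac Cn\norm U^2,\qquad
R\le\frac Cn2^{dj/2}\sup_w\norm{U^*\psi(w)} .
\]
Thus \eqref{eq:BvH} yields
\begin{equation}\label{eq:m0}
\norm{U^*E^{(a)}_{ij}\Pi}\le C\Bigl(\norm U\sqrt{r/n}+\norm U_\HS/\sqrt n
+2^{-di/2}\lambda_{ij}\sup_w\norm{U^*\psi(w)}\Bigr),
\end{equation}
which implies \eqref{eq:m1}.

For \eqref{eq:m2} we condition on $I_{a'}$ and use \eqref{eq:m0} with
$U=E^{(a')}_{ij'}\Pi'$, for which $\norm U_\HS\le C\sqrt r\norm U$. We bound the
other quantities by applying \eqref{eq:m1} to $E^{(a')}_{ij'}\Pi'$, once with the
test operator $Q_i$ and once with the single vector $\psi(w)$:
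\[
\norm U\le C\bigl(\sqrt{2^{di}/n}+\sqrt{r/n}+\lambda_{ij'}\bigr),\qquad
\norm{U^*\psi(w)}\le C2^{di/2}\bigl(\sqrt{r/n}+\lambda_{ij'}\bigr).
\]
The function $U^*\psi(w)$ is piecewise polynomial in $w$, so its supremum is
controlled by its values at $C2^{di}\le Cn^2$ fixed points. A union bound over
these points finishes the proof.
\end{proof}

Let $H_\alpha$ be the space $H$ with the norm
$\norm u_\alpha^2=\norm{Au}^2+\alpha\norm u_{H^1}^2$.

\begin{lemma}\label{le:oper}
Let $\eta>0$. If $K$ is large enough, there is an event $\mathcal E$, determined by
$I_1,\dots,I_4$ and of probability at least $1-n^{-2}$, on which
\[
|\hat G(u,v)-\inner{Au}{Av}|+|\inner{\hat Bu-Au}{Av}|
\le\eta\norm u_\alpha\norm v_\alpha\qquad\text{for all }u,v\in H .
\]
Moreover, as an operator on $H_\alpha$, $\hat B$ satisfies
$\E\bigl(1_{\mathcal E}\norm{\hat B}_\HS^2\bigr)\le Cns^{2+2\nu}$.
\end{lemma}

\begin{proof}
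We apply Lemma~\ref{le:matrix} $O(\log^3n)$ times, and $\mathcal E$ is the event
that all these applications succeed.

\emph{Step 1: the projections.} Fix an active pair and write $t=t_{ij}$. The
operator $U=A_{ij}(A_{ij}^*A_{ij}+t^2)^{-1/2}$ has $\norm U\le1$ and
$\norm U_\HS^2\le Cr_j$. Use Lemma~\ref{le:matrix} with $\Pi=\Pi'=P_j$ and $r=r_j$.
By \eqref{eq:c1}, for large $K$,
\[
\norm{U^*E^{(1)}_{ij}},\ \norm{U^*E^{(2)}_{ij}}\le t/6,\qquad
\norm{(E^{(1)}_{ij})^*E^{(2)}_{ij}}\le t^2/6 .
\]
Expanding $\inner{G_{ij}u}u=\inner{A^{(1)}_{ij}u}{A^{(2)}_{ij}u}$, we find
\[
\bigl|\inner{G_{ij}u}u-\norm{A_{ij}u}^2\bigr|
\le\tfrac12\bigl(\norm{A_{ij}u}^2+t^2\norm u^2\bigr).
\]
Thus $\norm{A_{ij}u}^2\le3t^2\norm u^2$ on the null space of $\Pi_{ij}$, and
$\norm{A_{ij}u}^2\ge t^2\norm u^2/3$ on its range. The latter and
Lemma~\ref{le:multi} give $\operatorname{rank}\Pi_{ij}\le Cr_{ij}$.

Let $B=\sum_{\rm active}A_{ij}\Pi_{ij}$. Inactive blocks have
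$\norm{A_{ij}}\le Ct_{ij}$. Therefore
\begin{equation}\label{eq:bias}
\norm{Au-Bu}\le C\sum_{i,j\ge0}t_{ij}\norm{P_ju}\le Cs\norm u_{H^1}
\le CK^{-1/2}\norm u_\alpha .
\end{equation}
From here on we condition on $I_1$ and $I_2$, assuming that this step has
succeeded.

\emph{Step 2: Hilbert--Schmidt norms.} Let $F$ be $A$ or $B$. On $H_\alpha$ it has
norm at most $2$. Choose $j$ with $2^j\asymp s^{-1/b}$. The subspace
$\{P_{\le j}u=0\}$ of $H_\alpha$ has codimension at most $C2^{kj}$ and embeds into
$L^2$ with norm at most $C2^{-j}/s$. On $L^2$ we have
$\norm{F(I-P_{\le j})}_\HS\le C2^{-lj}$; for $B$ this follows blockwise from the
bound for $A$. Hence, on $H_\alpha$,
\begin{equation}\label{eq:HS}
\norm F_\HS^2\le C2^{kj}+C4^{-(l+1)j}s^{-2}\le Cs^{-k/b}\le Cns^{2+2\nu}.
\end{equation}
By Lemma~\ref{le:multi}, $\Pi_{ij}\colon H_\alpha\to L^2$ has norm at most
$C2^{-j}/s$, so its squared Hilbert--Schmidt norm is at most
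$Cr_{ij}4^{-j}s^{-2}$. A variance computation gives
$\E\norm{Q_i(\hat B-B)u}^2\le Cn^{-1}2^{di}\sum_j\norm{\Pi_{ij}u}^2$. We sum over
$i$ and over an orthonormal basis of $H_\alpha$ and use \eqref{eq:c2}:
\[
\E\norm{\hat B-B}_\HS^2\le\frac C{ns^2}\sum_{\rm active}2^{di}4^{-j}r_{ij}
\le Cns^{2+2\nu}.
\]
Together with \eqref{eq:HS}, this proves the last assertion.

\emph{Step 3: the bilinear forms.} Put $\epsilon_n=s^\nu\log^5n+s^{1/5}$, and let
$\norm u_\alpha=\norm v_\alpha=1$. Apply \eqref{eq:m1} with $U=Q_iF$ and
$r=r_{ij}\log^4n$. By Lemma~\ref{le:count} and \eqref{eq:HS},
\[
|\inner{(\hat B-B)u}{Fv}|\le C\sum_{\rm active}\frac{2^{-j}}s
\bigl(s^{1+\nu}\log^5n+2^js^{6/5}\bigr)\le C\epsilon_n\log^2n ,
\]
and the same holds for $\hat B'$.

The ranges of the $Q_i$ are orthogonal, so $\inner{(\hat B-B)u}{(\hat B'-B)v}$ is a
sum over triples $(i,j,j')$. Apply \eqref{eq:m2} with
$r=\max\{r_{ij},r_{ij'}\}\log^4n$. By \eqref{eq:c2},
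$2^{-j-j'}\sqrt{r2^{di}}/n\le Cs^{2+\nu}\log^2n$. Each triple therefore contributes
at most $C(\epsilon_n+\epsilon_n^2)$, and there are $O(\log^3n)$ triples. All these
errors tend to zero, and \eqref{eq:bias} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We work on $\mathcal E$. Write $u=g_m-\gd$ and $v=g_{m-1}-\gd$. Given the data used
before $J_m$, the instrument condition shows that
\[
2^{-m}\sum_{\iota\in J_m}\bigl(Y_\iota-g_{m-1}(X_\iota)\bigr)\cdot
\hat B\varphi(W_\iota)=-\inner{Av}{\hat B\varphi}+\xi_m(\varphi),
\]
where $\xi_m$ is a centred linear functional on $H_\alpha^k$. The conditional
second moment of $Y-g_{m-1}(X)$ given $W$ is bounded. Summing variances over an
orthonormal basis, we see that the dual norm $\norm{\xi_m}$ has conditional second
moment at most $C2^{-m}\norm{\hat B}_\HS^2$. Hence
$\E(1_{\mathcal E}\norm{\xi_m}^2)\le C2^{-m}ns^{2+2\nu}$.

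Comparing the values of \eqref{eq:step} at $g_m$ and at $\gd$ gives
\[
\hat G(u,u)-2\hat G(u,v)+2\inner{\hat Bu}{Av}-2\xi_m(u)
+\alpha\bigl(\RR(g_m)-\RR(\gd)\bigr)\le\alpha^2 .
\]
By Lemma~\ref{le:oper}, the two terms containing $v$ cancel up to a small error:
\[
\norm{Au}^2+\alpha\bigl(\RR(g_m)-\RR(\gd)\bigr)\le
\eta\norm u_\alpha^2+4\eta\norm u_\alpha\norm v_\alpha
+2\norm{\xi_m}\norm u_\alpha+\alpha^2 .
\]
Since $\norm{Tu}\le M\norm{Au}$, inequality \eqref{eq:young} with
$\kappa=1/(2M^2)$ bounds the left hand side from below by
$\norm u_\alpha^2/(2M)-C\alpha^{1+\nu}$. We now fix $\eta$ small in terms of $M$,
and then $K$. This yields
\[
\norm u_\alpha^2\le\tfrac14\norm v_\alpha^2+C\norm{\xi_m}^2+Cs^{2+2\nu}.
\]
Iterating and using $2^{m_0}\asymp n$, we obtain
\[
\E\bigl(1_{\mathcal E}\norm{g_{m_0}-\gd}_\alpha^2\bigr)
\le C4^{-m_0}+Cs^{2+2\nu}\sum_{m=1}^{m_0}4^{m-m_0}(1+2^{-m}n)\le Cs^{2+2\nu}.
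\]
Division by $\alpha$ bounds the risk on $\mathcal E$ by $Cs^{2\nu}$. By
\eqref{eq:trunc}, the complement of $\mathcal E$ contributes $O(n^{-2})$.
\end{proof}

\section{Optimality of the rates}\label{se:lower}

We keep the setting of Section~\ref{se:stoch} and take as a priori guess the
Cobb--Douglas demand $g^*_c=z/(kp_c)$.

\begin{theorem}\label{th:lower}
Let $k\ge2$, $\mu\ge0$, $l\ge1$ and $0<\nu\le1$, and let $M$ be sufficiently large.
Then, for all large $n$,
\[
\inf_{\hat g}\ \sup_{\mathcal P}\ \E\norm{\hat g-\gd}_{H^1}^2
\ge cn^{-2\nu/\Gamma},
\]
where the infimum is over all estimators. The bound remains valid if one requires
in addition that $T$ is injective, that $(Y,X,W)$ has a $C^l$-density bounded away
from zero on a box, and, for $\nu=1$, that \eqref{eq:PSC} holds with $\zeta=0$ and
$\norm\omega\le1$.
\end{theorem}

We first construct many demand functions near $g^*$. They must have the same
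integral, because the constant function is always a strong instrument.

\begin{lemma}\label{le:bumps}
Let $N\ge N_0$ and $0<\epsilon\le\epsilon_0$. There are $m\asymp N^k$ disjoint
subsets of $\Omega$, each of measure at most $C/m$, and smooth functions
$v_{a,\pm},\phi_{a,\pm}\colon\overline\Omega\to\R^k$ supported in the $a$-th set,
with the following properties.
\begin{enumerate}
\item For each $\theta\in\{\pm\}^m$, the function
$g_\theta=g^*+\sum_av_{a,\theta_a}$ lies in $\X$, and $\bar g=\int g_\theta$ does
not depend on $\theta$.
\item $N|v_{a,\pm}|+|\nabla v_{a,\pm}|\le C\epsilon$ and
$\norm{v_{a,+}-v_{a,-}}_{H^1}^2\ge c\epsilon^2/m$.
\item $\inner{v_{a,\pm}}u_\mu=\epsilon N\inner{\phi_{a,\pm}}u$ for all homogeneous
$u\in H^1$, and $|\nabla^j\phi_{a,\pm}|\le CN^j$ for $j\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(q)$ be smooth and concave with positive partial derivatives. Put
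$\lambda=q\cdot\nabla\Phi$, $G=\nabla\Phi/\lambda$ and $g(p,z)=G(p/z)$. Then
$q\cdot G=1$ and
\begin{align*}
\nabla G&=\lambda^{-1}(I-Gq^T)\nabla^2\Phi-GG^T,\\
S_g&=z^{-1}\nabla G\,(I-qG^T)=(z\lambda)^{-1}(I-Gq^T)\nabla^2\Phi\,(I-qG^T).
\end{align*}
Hence $g\in\X$. The choice $\Phi=\sum_c\log q_c$ gives $g^*$.

Fix a closed cube $D_0$ inside one of the initial simplices of $D$, and a function
$\chi\in C_c^\infty((0,1)^k)$ with $\nabla^2\chi=I$ on some ball. Place $(k+1)m$
disjoint cubes $q_e+(0,1/N)^k$ in $D_0$ and consider
\[
\Phi=\sum_c\log q_c+\epsilon N^{-2}\sum_et_e\,\chi(N(q-q_e)),\qquad|t_e|\le1 .
\]
For small $\epsilon_0$, this function is concave with positive partial derivatives.
On the $e$-th cube $G$ depends only on $t_e$, and its $j$-th derivatives differ from
the unperturbed ones by $O(\epsilon N^{j-1})$. Outside the cubes it is unchanged.
The trace of $I-Gq^T$ is $k-1$. On a ball of radius $c/N$ in the $e$-th cube we
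therefore have
\[
\partial_{t_e}\operatorname{div}G=\epsilon(k-1)/\lambda+O(\epsilon/N)\ge c\epsilon .
\]

Divide the cubes into $m$ groups of $k+1$. Let $v_a(t)$, $t\in S^k$, be the
perturbation of $g^*$ obtained by using the coefficients $t$ in the $a$-th group.
By the Borsuk--Ulam theorem, some $t$ satisfies $\int v_a(t)=\int v_a(-t)$ in
$\R^k$. With $v_{a,\pm}=v_a(\pm t)$, properties 1 and 2 follow.

For homogeneous functions $v=V(q)$ and $u=U(q)$, integration along the rays writes
$\inner vu_\mu$ as a bilinear form in $(V,\nabla V)$ and $(U,\nabla U)$ whose
coefficients are smooth on $D_0$. If $V$ is smooth and supported in $D_0$,
integration by parts turns it into $\int(\mathcal LV)\cdot U\,\varrho\,dq$, where
$\mathcal L$ is a fixed second order operator with smooth coefficients. Property 3
holds with $\phi_{a,\pm}=\mathcal LV_{a,\pm}/(\epsilon N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
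Let $N_1$ be a large power of two, and let $J=N_1^d$. Depending on the regime, we
choose $N$ and a list $\phi_1,\dots,\phi_r$ of scalar functions as follows. In each
case we put $s=N_1^{-l}/(N\sqrt r)$.
\begin{center}
\begin{tabular}{llll}
regime & $N$ & list $\phi_1,\dots,\phi_r$ & order of $s$\\ \hline
$\Gamma=\Gamma_1$ & $N_1$ & the $2km$ components of all $\phi_{a,\pm}$ & $N_1^{-b}$\\
$\Gamma=\Gamma_2$ & $N_0$ & the $2km$ components of all $\phi_{a,\pm}$ & $N_1^{-l}$\\
$\Gamma=\Gamma_3$ & $N_1$ & the $k$ components of $\sum_a\phi_{a,\theta_a}$
& $N_1^{-l-1}$
\end{tabular}
\end{center}
Only the last list depends on $\theta$, and always $r\le J$. With small constants
$c_0,c_1,c_2$, let $\kappa=c_0N_1^{-l}$ and $\epsilon=c_1s^\nu$, and take the
smallest $N_1$ with $ns^\Gamma\le c_2$. Then $\epsilon^2\asymp n^{-2\nu/\Gamma}$.

\emph{The laws.} Fix $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=0$ and
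$\int\psi^2=1$. Let $\psi_1,\dots,\psi_J$ be the translates of $\psi(N_1w)$ to the
dyadic cells of side $1/N_1$. Let $(\mathsf H_{j\iota})$ be a Hadamard matrix of
order $J$. For each $\sigma\in\{\pm1\}^J$, the functions
$\Psi_\iota=\sum_j\sigma_j\mathsf H_{j\iota}\psi_j$ are orthonormal, uniformly
bounded and of mean zero.

Let $Y$ range over $\prod_c(0,2\bar g_c)$ with normalized Lebesgue measure, and put
$\beta_c(y)=3(y_c-\bar g_c)/\bar g_c^2$. With
$\phi_\iota^\circ=\phi_\iota-\int\phi_\iota$, define
\begin{equation}\label{eq:dens}
f_{\theta,\sigma}(y,x,w)=1+\kappa\sum_{\iota=1}^r\Psi_\iota(w)
\Bigl(\phi_\iota^\circ(x)+\beta(y)\cdot\int\phi_\iota^\circ g_\theta\Bigr)
=:1+\sum_{j=1}^J\sigma_j\psi_j(w)F_{j,\theta}(x,y).
\end{equation}
The supports in Lemma~\ref{le:bumps} are disjoint, so
$\sum_\iota|\phi_\iota^\circ|\le C$ and $\sum_\iota|\nabla^j\phi_\iota|\le CN^j$.
Thus $F_{j,\theta}$ has mean zero and $|F_{j,\theta}|\le C\kappa$. For small $c_0$,
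all derivatives of $f_{\theta,\sigma}-1$ up to order $l$ are bounded by $1/2$.
Under this density $W$ is uniform, and
\[
Tu=\int u+\kappa\sum_\iota\Psi_\iota\int\phi_\iota^\circ u,\qquad
\E(Y|W)=Tg_\theta .
\]

\emph{The source condition.} We have
$\norm{Tu}^2=|\int u|^2+\kappa^2\sum_\iota|\int\phi_\iota^\circ u|^2$. Each
component of $\sum_a\phi_{a,\theta_a}$ is a sum of distinct members of the list.
Lemma~\ref{le:bumps} and the Cauchy--Schwarz inequality therefore give, for
homogeneous $u$,
\[
2|\inner{g_\theta-g^*}u_\mu|\le C\epsilon\min\{\norm u_\mu,\norm{Tu}/s\}
\le Cc_1\norm u_\mu^{1-\nu}\norm{Tu}^\nu .
\]
For $\nu=1$ and small $c_1$, the Riesz representation theorem yields
\eqref{eq:PSC} with $\zeta=0$ and $\norm\omega\le1$. For any $\nu$ and small $c_1$,
Young's inequality gives
\[
\RR(g_\theta+u)-\RR(g_\theta)\ge\tfrac12\norm u_\mu^2-\norm{Tu}^{2\nu/(1+\nu)}.
\]
By the Poincar\'e inequality, $\norm u_{H^1}^2\le C(\norm u_\mu^2+\norm{Tu}^2)$,
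and $\norm{Tu}$ is bounded on $\X-\X$. So \eqref{eq:VI} holds with $\gd=g_\theta$,
and all the laws \eqref{eq:dens} belong to $\mathcal P$.

\emph{Reduction to testing.} We use the standard tools of \cite[Chapter~2]{Tsy} and
write $\mathrm{KL}$ for the Kullback--Leibler divergence. By the Varshamov--Gilbert
bound and Lemma~\ref{le:bumps}, for large $m$ there are $2^{m/8}$ values of $\theta$
whose $g_\theta$ have mutual $H^1$-distance at least $c\epsilon$. By Fano's lemma,
it suffices to show that the corresponding laws of the sample, or their mixtures
over $\sigma$, are within divergence $c'm$ of a single law, with $c'$ small. In the
second regime $m$ is fixed. There we use the two values $\theta=(+,\dots,+)$ and
$\theta'=(-,\dots,-)$, and we need their divergence to be small. Let
$\bar f_\theta$ denote the average of $f_{\theta,\sigma}^{\otimes n}$ over uniformly
distributed $\sigma$.

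\emph{First regime.} Fix $\sigma$. Since $\int(g_\theta-g_{\theta'})=0$,
\[
\mathrm{KL}(f_{\theta,\sigma}^{\otimes n},f_{\theta',\sigma}^{\otimes n})
\le Cn\kappa^2\sum_\iota\Bigl|\int\phi_\iota(g_\theta-g_{\theta'})\Bigr|^2
\le Cn\kappa^2m\Bigl(\frac\epsilon{Nm}\Bigr)^2\le Cns^{2+2\nu}.
\]
As $m\asymp s^{-k/b}$, this is at most $Cns^{\Gamma_1}m\le Cc_2m$.

\emph{Second regime.} Under both mixtures the $W_\iota$ are independent and
uniform. Given them, the observations in different cells are independent. In a cell
$j$ containing $n_j$ observations, the conditional density of the pairs
$(X_\iota,Y_\iota)$ is
\[
\Lambda=\frac12\sum_\pm\prod_\iota(1\pm a_\iota)
=\sum_{|S|\text{ even}}\ \prod_{\iota\in S}a_\iota,\qquad
a_\iota=\psi_j(W_\iota)F_{j,\theta}(x_\iota,y_\iota).
\]
Define $\Lambda'$ and $a'_\iota$ in the same way for $\theta'$. For some
$\lambda=C\kappa\le1/2$ we have $|a_\iota|,|a_\iota'|\le\lambda$ and
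$|a_\iota-a'_\iota|\le\lambda\epsilon$. The inequality of arithmetic and geometric
means gives $\Lambda'\ge(1-\lambda^2)^{n_j/2}$. Terms with different $S$ are
orthogonal, because $a_\iota$ and $a_\iota'$ have mean zero. Hence
\[
\int\frac{(\Lambda-\Lambda')^2}{\Lambda'}
\le(1-\lambda^2)^{-n_j/2}\sum_{i\ge2}\binom{n_j}ii^2\lambda^{2i}\epsilon^2
\le2n_j(n_j-1)\lambda^4\epsilon^2(1+3\lambda^2)^{n_j}.
\]
The left hand side dominates the divergence in the cell. Summing over the cells and
averaging over the binomial variables $n_j$, we get
\[
\mathrm{KL}(\bar f_\theta,\bar f_{\theta'})
\le Cn^2\kappa^4\epsilon^2J^{-1}\exp(Cn\kappa^2/J).
\]
Here $\kappa\asymp s$ and $J\asymp s^{-d/l}$. Since $\Gamma_2\ge\Gamma_1$ implies
$d/(2l)>\nu$, the quantity $n\kappa^2/J\le Cs^{d/(2l)-\nu}$ is bounded. The
divergence is thus at most $C(ns^{\Gamma_2})^2\le Cc_2^2$.

\emph{Third regime.} We compare with the uniform law. For independent uniform
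$\sigma$ and $\sigma'$,
\[
\int\bar f_\theta^{\,2}
=\E\Bigl(1+\frac1J\sum_j\sigma_j\sigma_j'\norm{F_{j,\theta}}^2\Bigr)^n
\le\prod_j\cosh\frac{n\norm{F_{j,\theta}}^2}J\le\exp(Cn^2\kappa^4/J).
\]
Therefore
\[
\mathrm{KL}(\bar f_\theta,1)\le\log\int\bar f_\theta^{\,2}
\le Cn^2N^{-4l-k-1}\le C(ns^{\Gamma_3})^2m\le Cc_2^2m .
\]

For small $c_2$, in each regime every estimator has error at least $c\epsilon$ with
probability at least $c$ under one of the laws \eqref{eq:dens}.

\emph{Injectivity.} Add to the first sum in \eqref{eq:dens} countably many terms of
the same form, with tiny, rapidly decreasing positive coefficients. Take the new
$\phi_\iota$ smooth with dense span in $L^2(\Omega)$. Take the new $\Psi_\iota$
smooth, orthonormal, and orthogonal to $1$ and to all $\psi_j$. Then $T$ is
injective and $\norm{Tu}$ can only increase, so the source conditions persist. The
laws of the sample change arbitrarily little in total variation, so the lower bound
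persists as well.
\end{proof}

\begin{rem}
If $f_{XW}$ is known, one can take $\hat B=\hat B'=A$ and $s=n^{-1/\Gamma_1}$ in
Section~\ref{se:stoch}. By \eqref{eq:HS}, the proof of Theorem~\ref{th:upper} then
gives the rate $n^{-2\nu/\Gamma_1}$. This is optimal, since the construction for the
first regime uses a single operator and works for all parameters. Estimating the
operator therefore changes the rate precisely when
$\max\{\Gamma_2,\Gamma_3\}>\Gamma_1$.
\end{rem}

\section{Conclusion}

For demand estimation under the integrability conditions, the projected source
condition yields convergence rates without any smallness assumption as soon as the
operator is injective. In general, smallness is needed only on its null space. In
the stochastic setting the minimax squared $H^1$-error is of order
$n^{-2\nu/\Gamma}$, with $\Gamma$ given by \eqref{eq:Gamma}. It is attained by a
short sequence of constrained Tikhonov problems with a debiased data term.

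The upper bound holds for every a priori guess, including $g^*=0$, while the lower
bound is proved for a Cobb--Douglas guess. The estimator is not the kernel estimator
of \cite{GSV}, and its parameters depend on $l$, $\nu$ and $M$. We have not addressed
their data driven choice, or the numerical minimization over the non-convex set
$\X$.

\end{document}
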